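# $1/f$ noise in the sliding phase of a one-dimensional charge density wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the overdamped one-dimensional Fukuyama–Lee–Rice model generates flicker noise. For every pinning strength and every field above the depinning threshold, the low-temperature limit of the current spectrum of a typical long sample is proportional to $1/f$, up to powers of $\ln f$, as $f\to0$. The spectral exponent, so far known only from numerical fits, is therefore exactly $\gamma=1$ in this limit. The value is forced by the statistical tilt symmetry. The proof uses no expansion in the disorder and no assumed distribution of relaxation times.

## 1. Introduction

A signal shows flicker noise if its power spectrum behaves as $S(f)\sim f^{-\gamma}$ with $\gamma$ near 1. The usual explanation superposes relaxation processes with suitably distributed time constants [1]. In a given system, the difficulty is to derive that distribution from the equations of motion.

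Sliding charge density waves (CDWs) are a long-standing example. Experiments give $\gamma\approx0.8$ in NbSe$_3$ [2] and $\gamma\approx1.2$ in TaS$_3$ [3]. The available descriptions, including recent ones, rest on phenomenological fluctuations of quantities such as the pinning force or the threshold [4,5]. The linear coarse-grained equation for the sliding phase [6] gives only white noise for the spatially averaged velocity, and one-dimensional kinetic roughening gives $\gamma=1/3$ [7].

The closest earlier work is that of Struzik, Glatz and Li [8], who simulated the classical one-dimensional CDW slightly above threshold. Over a finite range of scales they fitted $\gamma\approx1.2$ at their lowest temperatures, and $\gamma\approx1$ at one intermediate temperature. To our knowledge, no exponent has since been derived for this model. Nor was it known whether its flicker regime can be arbitrarily wide.

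We answer both questions. For a ring of $N$ sites at temperature $T$, and with $\omega=2\pi f$, we prove
$$\frac{c\,T}{N\omega\,\ln^{6}(1/\omega)}\le S(\omega)\le\frac{C\,T\ln^{5}(1/\omega)}{N\omega}$$
for all small $\omega$, in the limit $T\to0$ followed by $N\to\infty$. This holds throughout the sliding phase.

The mechanism is as follows. Small deviations from the sliding state propagate like a random walk in a random potential. The tilt symmetry makes the exponential of this potential a martingale, up to bounded factors. Bottlenecks that take a time $1/\omega$ to cross therefore have density of order $\omega$. Roughly $1/\omega$ sites between two bottlenecks move together, driven by the thermal force on a few of them. The noise per site is then of order $\omega\cdot\omega^{-2}$.

Several ingredients are known. The no-passing property and the uniqueness of the sliding state are due to Middleton [9] and to Baesens and MacKay [10]. The tilt symmetry goes back to Ref. [11]. Masuda, Kawamura and Kori [12] showed that a non-uniform adjoint zero mode enhances collective noise. Our bottleneck statistics are those of the marginal case $\kappa=1$ of Kesten, Kozlov and Spitzer [13]; here a symmetry selects that case. A different link between random environments and $1/f$ noise, concerning the position of a Sinai walker, was proposed in Ref. [14].

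## 2. Model

We use the lattice Fukuyama–Lee–Rice model [15], which is classical and has no phase slips, as in Ref. [8]:
$$\dot\varphi_x=\Delta\varphi_x+h_x-V\sin(\varphi_x-\alpha_x)+\sqrt{2T}\,\xi_x(t).\tag{1}$$
Here $\Delta\varphi_x=\sum_{y\sim x}(\varphi_y-\varphi_x)$, the $\xi_x$ are independent unit white noises, and the $\alpha_x$ are independent uniform angles. The symbols $\mathbb P$ and $\mathbb E$ refer to $\alpha$. The physical system is a ring of $N$ sites with $h_x=E$. Chains with free ends and other forces $h_x$ serve as tools.

The current is $j=N^{-1}\sum_x\dot\varphi_x$. Its spectrum $S(\omega)$ is the Fourier transform of its stationary covariance in a given sample.

A *sliding state* of velocity $v>0$ is a solution $\psi$ at $T=0$ with
$$\psi(t+P)=\psi(t)+2\pi,\qquad P=2\pi/v,\qquad u:=\dot\psi>0 .$$
A finite ring that is not pinned has such a state [9,10]. We say that $E$ is *above threshold* if, for some $v_1>0$, the ring slides with $v\ge v_1$ with probability tending to 1 as $N\to\infty$. Since $|v-E|\le V$, this includes all $E>V$, but we do not assume $E>V$.

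We write $\langle\cdot\rangle$ for the average over a period, and $\|w\|^2=\langle|w|^2\rangle$. Positive constants $c,C$ depend only on $V,E,v_1$, and $\asymp$ means equality up to such factors. All velocities lie in $[v_1,E+V]$.

Put $q_x(t)=V\cos(\psi_x-\alpha_x)$. For $0<\omega<v$, let $H$ be the periodic solution of the first equation below, and define $s$ by the second:
$$(i\omega-\partial_t-\Delta+q)H=i\omega,\qquad s(\omega)=\frac1N\sum_x\|H_x\|^2 .\tag{2}$$
Lemma 2 shows that $s$ is the limit of $NS/2T$ as $T\to0$. Without disorder, $s=1$.

**Theorem.** *Let $V>0$ and let $E$ be above threshold. There are $c,C,\omega_0>0$ such that for each $0<\omega\le\omega_0$, with probability tending to 1 as $N\to\infty$,*
$$\frac{c}{\omega L^{6}}\le s(\omega)\le\frac{CL^5}{\omega},\qquad L=\ln(1/\omega).\tag{3}$$

We also show that $s\le C\omega^{-6}$ in every sample with $v\ge v_1$. Hence (3) may be averaged over these samples, or integrated over a band of frequencies.

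In particular, take any finite number of octaves below $\omega_0$. For $N$ large and then $T>0$ small, with probability arbitrarily close to 1, the power of the nonlinear system (1) in each of these octaves lies between $cTL^{-6}/N$ and $CTL^5/N$.

## 3. Sliding state

If periodic functions $w,\tilde w\ge0$ satisfy $\pm\dot w\ge-Cw+c\tilde w$ for one choice of sign, integration over a period gives
$$\min w\ge c\,(\max w+\langle\tilde w\rangle).\tag{4}$$
The velocity solves $\dot u=\Delta u-qu$ and has mean $v$, so (4) gives $c\le u\le C$.

The period map of this linear equation has positive entries and fixes $u(0)$. By the Perron–Frobenius theorem, the multiplier 1 is simple and all others lie inside the unit circle. Thus $H$ is well defined, and $-\dot Z=\Delta Z-qZ$ has a positive periodic solution, unique up to a factor. For periodic $\sigma$, the equation $\dot w=\Delta w-qw+\sigma$ has a periodic solution exactly when $\sum_x\langle Z_x\sigma_x\rangle=0$.

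Given two sliding states of the same velocity, define their *lag* by $\psi'_x(t)=\psi_x(t+\lambda_x(t))$. Its range $[\lambda_x^-,\lambda_x^+]$ has length at most $P$. Suppose both states obey the same equation at $x$, and put $\mu=\min_{y\sim x}\lambda_y^-$. Then
$$\lambda_x^--\mu\ge c\,(\lambda_x^+-\mu)\ge0 .\tag{5}$$
Moreover, $\lambda_x^-=\mu$ forces the lag to equal $\mu$ identically at $x$ and its neighbours.

To see this, let $\mu'=\min(\mu,\lambda_x^-)$ and $w=\psi'-\psi(\cdot+\mu')$. At $x$ and its neighbours, $w\asymp\lambda-\mu'\ge0$. At $x$ we have $\dot w=\Delta w-\tilde qw$ with $|\tilde q|\le V$. Both claims now follow from (4). The mirror statements hold for $\lambda^+$.

**Lemma 1.** *On a chain $[1,m]$ with free ends, fix $v$, $\alpha$ and $h_1,\dots,h_{m-1}$. Exactly one $h_m$ gives a sliding state of velocity $v$. The state is unique up to time translation and depends smoothly on the data. Variations of the forces at fixed $v$ and $\alpha$ satisfy*
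$$\sum_xz_x\,\delta h_x=0,\qquad z_x=\langle Z_x\rangle .\tag{6}$$

*Proof.* Suppose $h_m\le h_m'$ both work. Translate $\psi'$ in time until it lies above $\psi$ and touches it. By (4) the two coincide.

For existence, continue in $V$ from the explicit solution at $V=0$. The implicit function theorem applies, by the solvability condition and $z_m>0$. The solutions stay in a compact set modulo time translation, because $c\le u\le C$, $|\sum(h_x-v)|\le mV$, and (1) bounds $\Delta\psi$. Equation (6) is the solvability condition. ∎

**Lemma 2.** *In a sliding ring, the integral of $NS/2T$ over any closed subinterval of $(0,v)$ tends to that of $s$ as $T\to0$.*

*Proof.* Constants here may depend on $N$. Let $d(\varphi)=\theta_+-\theta_-$ for the tightest bounds $\psi(\theta_-)\le\varphi\le\psi(\theta_+)$. At $T=0$, the difference $\varphi(t)-\psi(\theta_-+t)$ evolves by a propagator whose entries at time 1 are at least $c$. So $d$ contracts by a factor $1-c$ per unit time. By Gronwall's inequality, the noise adds $O(\sqrt T)$ per unit time in every $L^p$.

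Consequently $d=O(\sqrt T)$ in the stationary state. The phase along the orbit becomes uniform as $T\to0$, since any limit law is invariant under the noiseless flow.

On finite time intervals, $\varphi=\psi+\sqrt{2T}\,w+O(T)$ in $L^2$, where $\dot w=\Delta w-qw+\xi$. The neutral mode cancels in $D(t)=w(t+P)-w(t)$, so $D$ forgets its initial condition exponentially fast. Let
$$Y(t)=N\int_t^{t+P}(j-v)\,dt'.$$
The two-time moments of $Y/\sqrt{2T}$ therefore converge to those of $\sum_xD_x$, averaged over the phase. By Lévy's continuity theorem, the spectral measures converge weakly.

Away from $\omega=0$, the spectrum of $Y$ is $N^2|e^{i\omega P}-1|^2S/\omega^2$. Equation (2) gives
$$\frac{d}{dt}\big(e^{-i\omega t}H\cdot D\big)=e^{-i\omega t}\Big[-i\omega\sum_xD_x+H\cdot\big(\xi(t+P)-\xi(t)\big)\Big].$$
On integrating over a long time, the left side stays bounded in $L^2$. Hence $\sum_xD_x$ has spectrum $|e^{i\omega P}-1|^2Ns/\omega^2$. ∎

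## 4. Linear response

We have $(-\partial_t+\Delta-q)(uf)=u\,\mathcal Lf$, where
$$(\mathcal Lf)_x=-\dot f_x+\sum_{y\sim x}k_{xy}(t)(f_y-f_x),\qquad k_{xy}=u_y/u_x .$$
This generates a random walk with jump rates $k_{xy}$ and a clock that runs backwards modulo $P$. With $\rho=uH$, Eq. (2) says that for all periodic $f$,
$$\sum_x\big\langle\rho_x\,[(i\omega-\mathcal L)f]_x\big\rangle=i\omega\sum_x\langle u_xf_x\rangle .\tag{7}$$
Also $s\asymp N^{-1}\sum_x\|\rho_x\|^2$.

From now on, a *walk* is any choice of continuous periodic $k$ and $u$ within the bounds $c,C$ found above. Its $\rho$ is defined by (7). We take $\omega$ small.

**Lemma 3.** *Let $(i\omega-\mathcal L)f=\sigma(t)\delta_x$ with $\|\sigma\|\le1$, and put $M_y=\max_t|f_y|$. Then $M_y\le C\omega^{-2}e^{-c\omega^2|y-x|}$.*

*Proof.* Following the walk for one period gives $f(0)=\beta+e^{-i\omega P}Qf(0)$, with $|\beta_y|\le Ce^{-|y-x|}$. The stochastic matrix $Q$ has Poisson tails and diagonal entries at least some $c_0\in(0,1/2)$.

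In the sup norm with weight $e^{\kappa|y-x|}$, the matrix $Q-c_0$ has norm at most $1-c_0+C\kappa$. On the other hand, $|1-c_0e^{-i\omega P}|\ge1-c_0+c\omega^2$. Take $\kappa$ to be a small multiple of $\omega^2$ and invert. Evolution over part of a period covers the other times. ∎

Taking the supremum over $\sigma$ in (7) gives
$$\|\rho_x\|\le C\omega\sup_\sigma\sum_yM_y\le C\omega^{-3}.\tag{8}$$
Suppressing the jumps across one bond adds a source at that bond. By Lemma 3, this changes $N^{-1}\sum\|\rho_x\|^2$ by $O(1/N)$ at fixed $\omega$. We may therefore cut the ring and consider only walks on intervals.

The *weights* of an interval are $z_x=\langle\pi_x/u_x\rangle$, where $\pi$ is the invariant density of the walk confined to it. For the chain of Lemma 1, $\pi=Zu$, so the notation agrees with (6). By (4), $\pi_x(t)\asymp z_x\asymp z_{x+1}$. Two sets of weights are *comparable* if $z_x/z_y\asymp z'_x/z'_y$ for all $x,y$.

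**Lemma 4.** *(a) The weights of an interval, restricted to a subinterval, are comparable to the weights of the subinterval. (b) If $\sum_{x\sim y}\max_t|k_{xy}-k'_{xy}|\le C$, the two walks have comparable weights.*

*Proof.* (a) Cut on one side, at $y$. The old and new densities solve the same equation at all remaining sites except $y$. By (4), their ratio attains its extremes at $y$, and there it varies by a bounded factor. Repeat on the other side.

(b) Start the walk at $(y,t)$ with $|y-x|\le1$, stop it at the point $o=(x,0)$, and let $\nu$ be its mean occupation density. The density $\pi$ equals $\pi_x(0)$ times the occupation density of an excursion from $o$. Such an excursion passes through $(y,t)$ with probability at least $c$. Hence $\nu\le C\pi/z_x$ everywhere.

Now interpolate the rates linearly, with parameter $\theta$. Then $\partial_\theta\pi$ solves the stationary forward equation with dipole sources $\delta_{(y,t)}-\delta_{(x,t)}$ of strength $\pi_x\,\partial_\theta k_{xy}\,dt$. A difference of two densities $\nu$ solves the equation for one dipole. So, up to a multiple of $\pi$, we get $|\partial_\theta\pi|\le C\pi\sum\max|k-k'|$. Integrate over $\theta$. ∎

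**Lemma 5.** *Let $\mathcal E(f)=\sum_xz_x\|f_{x+1}-f_x\|^2$ and $\sigma=(i\omega-\mathcal L)f$, with $\omega\ge0$ small.*

*(a) $\mathcal E(f)\asymp\operatorname{Re}\sum_x\langle\pi_x\bar f_x\sigma_x\rangle$.*

*(b) $\mathcal E(f)+\omega\sum_xz_x\|f_x\|^2\le C\sum_xz_x\big(\|\sigma_x\|\|f_x\|+\|\sigma_x\|^2\big)$.*

*(c) From any starting point, the mean time spent at $x$ before hitting $b$ is at most $C\sum_yz_x/z_y$, with $y$ running from $x$ to $b$. From a neighbour of $b$, both this time and the probability of reaching $x$ before $b$ are at most $Cz_x/z_b$.*

*Proof.* Part (a) is the identity $\sum\langle\pi\,\mathcal L|f|^2\rangle=0$.

(b) Put $c_x^+=\pi_xk_{x,x+1}$ and $c_x^-=\pi_{x+1}k_{x+1,x}$. Invariance of $\pi$ gives
$$\langle\pi_x(\mathcal Lf)_x\rangle=J_x-J_{x-1},\qquad J_x=\langle c_x^+f_{x+1}-c_x^-f_x\rangle,\tag{9}$$
with $J=0$ beyond the ends. Taking $f=1$ shows that $\langle c_x^+\rangle=\langle c_x^-\rangle$. So constants drop out of $J_x$, and Poincaré's inequality in time gives $|J_x|\le Cz_x(\|f_{x+1}-f_x\|+\|\dot f_x\|)$.

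Split $\bar f_x$ into its time average and the remainder. Sum the first part by parts using (9), and apply Poincaré's inequality to the second. This gives
$$\Big|\sum\langle\pi\bar f\mathcal Lf\rangle\Big|\le C\mathcal E+C\sum z_x\|\dot f_x\|^2\le C\mathcal E+C\sum z_x\big(\|\sigma_x\|^2+\omega^2\|f_x\|^2\big).$$
Take the imaginary part of $\sum\langle\pi\bar f\sigma\rangle$, use (a), and absorb the $\omega^2$ term.

(c) Let $x<b$. The mean time $G$ solves $-\mathcal LG=\delta_x$ to the left of $b$ and vanishes from $b$ onwards. Part (a) gives $\mathcal E(G)\le Cz_x\|G_x\|$, and Cauchy–Schwarz gives $\|G_x\|^2\le\mathcal E(G)\sum_y1/z_y$. Since $G$ is largest at site $x$, (4) yields the first bound.

Summing (9) over the sites to the left of $b$ gives $\langle c^-_{b-1}G_{b-1}\rangle=\langle\pi_x\rangle$, and (4) yields the second bound. A visit to $x$ lasts a mean time of at least $c$, which bounds the probability. ∎

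## 5. Disorder average

Equation (1) is invariant under the tilt
$$(\alpha,h,\psi)\mapsto(\alpha+g,\;h-\Delta g,\;\psi+g)\tag{10}$$
for any static $g$. The walk and its weights are unchanged.

We first study the *end-driven chain*. It has sites $[1,m]$, a fixed velocity $v$, $h_x=0$ for $x<m$, and $h_m=h_m(\alpha)$ given by Lemma 1. Let $\mathcal F_y$ be the $\sigma$-algebra generated by $\alpha_1,\dots,\alpha_y$.

**Lemma 6.** *Let two chains with free ends, both longer than $y$, have the same velocity and the same $\alpha,h$ on $[1,y]$. After a time translation, $|\psi_x-\psi_x'|\le Ce^{-c(y-x)}$ for $x\le y+1$. Their weights on $[1,y]$ are comparable.*

*Proof.* Apply (5), its equality case and their mirror statements successively at $x=1,\dots,y$. The range of the lag at $x$ lies inside that at $x+1$ and is shorter by a factor $1-c$. This proves the first claim. By (1), the rates on $[1,y]$ then differ by a summable amount, and Lemma 4 applies. ∎

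**Lemma 7.** *For $x\le y<m$ put $R_{xy}=\mathbb E[z_x/z_m\mid\mathcal F_y]$. This is a positive martingale in $y$, with $R_{xx}=1$ and $R_{xy}\asymp z_x/z_y$. Moreover, reweighting $\mathbb P$ by $z_1/z_m$ turns the law of the weights into its mirror image.*

*Proof.* Take $g_x=\max(x-y,0)$, so that $\Delta g=\delta_y-\delta_m$. By (10) and (6),
$$\frac{d}{d\theta}h_m(\alpha+\theta g)=1-\frac{z_y}{z_m}.\tag{11}$$
Since $g$ is integer valued, the left side integrates to zero over $0\le\theta\le2\pi$. The shift preserves $\mathbb P$ and fixes $\alpha_1,\dots,\alpha_y$. Therefore $\mathbb E[z_y/z_m\mid\mathcal F_y]=1$. By Lemma 6, $\mathcal F_y$ determines $z_x/z_y$ up to a bounded factor, so $R_{xy}\asymp z_x/z_y$.

For $y=1$, the map $\alpha\mapsto\alpha-h_m(\alpha)g$ moves the driving force from site $m$ to site 1. By Lemma 1 it is a bijection of the torus, whose inverse moves the force back. By (11), its Jacobian is $z_1/z_m$. ∎

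The next lemma shows that this martingale really fluctuates. It is the only place where $V>0$ is used.

**Lemma 8.** $\mathbb E[R_{xy}^{1/2}\mid\mathcal F_x]\le Ce^{-c(y-x)}$.

*Proof. Step 1: two waves of the same velocity that need different forces.* For $\alpha=0$, the spatially uniform solution has velocity $v$ at the force $h_0=\sqrt{v^2+V^2}$.

For $h$ near $h_0$, let $p(\chi)=h-V\sin\chi>0$. For small $\tau$, let $\dot\chi=U(\chi)$ with
$$U=p+\tau^2pp'+\tau^4\Big[(p^2p')'+\tfrac1{12}\,p\,\big(p(pp')'\big)'\Big].$$
Then $\dot\chi-\tau^2\ddot\chi-\tau^4\chi^{(4)}/12=p(\chi)+O(\tau^6)$. So $\chi(t+\tau x)$ solves (1) at $T=0$, $\alpha=0$ up to an error $O(\tau^6)$.

Over a full turn we have $\oint p'/p=0$ and $\oint(p^2p')'/p^2=2\oint p'^2/p$. Also $\oint(p(pp')')'/p=\oint p'^3/p=0$, by the symmetry $\chi\mapsto\pi-\chi$. The period is therefore
$$\oint\frac{d\chi}{U}=\frac{2\pi}{\sqrt{h^2-V^2}}-\tau^4\oint\frac{p'^2}{p}\,d\chi+O(\tau^6).$$
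It equals $P$ at some $h\le h_0-c\tau^4$.

Fix $\tau$ small. There are then an interval $\mathcal J$ of forces, of length at least $c$, and an angle $\beta_0\ge c$ with the following property. Whenever $h\in\mathcal J$ and $|\alpha_x|\le\beta_0$, the uniform wave is a strict supersolution and the tilted wave is a strict subsolution. This remains true after adding $2\pi kx$ for any integer $k$.

*Step 2: a block with very unequal weights.* Fix $y$, $\alpha_1,\dots,\alpha_y$ and $b=y+n$. Consider a chain $[1,b+1]$ with zero force on $[1,y]$ and with $h_{b+1}$ given by Lemma 1. On the block $B=[y+1,b]$, take a uniform force $h\in\mathcal J$ and phases $|\alpha_x|\le\beta_0$.

Let $a_x=\langle\psi_x-vt\rangle$. Lower a supersolution by time translation until it touches $\psi$ on $[y,b+1]$. The contact must be at an endpoint. Each function $\psi_x-vt$ oscillates by at most $2\pi$, and the same holds for the waves. So for each $\kappa\in2\pi\mathbb Z$, the sequence $a_x-\kappa x$ exceeds its larger endpoint value by at most $4\pi$.

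Hence, for each such $\kappa$, either $a_{y+1}-a_y\le\kappa+4\pi$ or $a_{b+1}-a_b\ge\kappa-4\pi$. The subsolutions give the reversed statement for $\kappa\in v\tau+2\pi\mathbb Z$. Together they give
$$|(a_{b+1}-a_b)-(a_{y+1}-a_y)|\le10\pi .$$
By Lemma 6, $a_{y+1}-a_y$ varies by at most $C$ as $h$ runs through $\mathcal J$. By (1), $h_{b+1}=a_{b+1}-a_b+O(1)$. So $h_{b+1}$ varies by at most $C$, and (6) gives
$$\int_{\mathcal J}\sum_{x\in B}\frac{z_x}{z_{b+1}}\,dh\le C .$$
Thus $\min_{x\in B}z_x/z_b\le C/n$ for at least half of the values of $h$.

A tilt that vanishes on $[1,y]$ removes the force on $B$ and translates the block phases. By Fubini's theorem and Lemma 6, any end-driven chain with $m>b$ therefore satisfies
$$\mathbb P\Big(\min_{x\in B}z_x/z_b\le C/n\;\Big|\;\mathcal F_y\Big)\ge p_n:=\tfrac12(\beta_0/\pi)^n .$$

*Step 3: decay.* Let $X_x=R_{x_0x}/R_{x_0y}$ for some $x_0\le y$. Fix $n$ so large that the event above implies $X_b<X_x/3$ for some $x\in B$. Then $\max_B|X_x-1|\ge1/2$ on that event.

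Conditionally on $\mathcal F_y$, the Doob and Cauchy–Schwarz inequalities give
$$p_n/2\le\mathbb E|X_b-1|\le2\big[1-(\mathbb EX_b^{1/2})^2\big]^{1/2}.$$
So $\mathbb EX_b^{1/2}\le1-c$. Iterate over consecutive blocks. ∎

## 6. Scaling exponent

Fix $\omega$. We call the weights on an interval $I$ *good with tolerance $K$* if
$$\frac{c_*}{\omega L^6}\le\frac1{|I|}\sum_{x\in I}\|\rho_x\|^2\le\frac{C_*L^5}{\omega}\tag{12}$$
for every walk, on any interval containing $I$, whose weight ratios on $I$ agree with the given ones within a factor $K$.

**Lemma 9.** *For each $K$ there are $c_*,C_*,\omega_0$ with the following property. Given $\omega\le\omega_0$ and $\delta>0$, let $W$ be large enough. For every interval $I\subset[1,m)$ of length $W$ in an end-driven chain, there is an $\mathcal F_{\max I}$-measurable event on which the weights on $I$ are good. Its probability given $\mathcal F_{\min I}$ is at least $1-\delta$.*

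*Proof.* In this proof constants may depend on $K$, and $z$ denotes the weights of the walk in (12). Thus $z_x/z_y\asymp R_{xy}$ on $I$. Choose an integer $\ell\asymp L$ for which the bound of Lemma 8 at distance $\ell$ is at most $\omega^2$.

*Bottlenecks.* Call $[x,x+\ell]$ a *bottleneck* if it contains a site $r$ with $z_r\le\varepsilon\omega\min(z_x,z_{x+\ell})$. The small constant $\varepsilon$ is fixed below. For $\Omega=C/(\varepsilon\omega)$, the event
$$A_x=\Big\{\max_{x\le y\le x+\ell}R_{xy}\ge\Omega,\quad R_{x,x+\ell}\le1\Big\}$$
implies a bottleneck.

The martingale changes by a bounded factor at each step. Optional stopping therefore gives
$$1\le C\Omega\,\mathbb P\big(\max\nolimits_yR_{xy}\ge\Omega\mid\mathcal F_x\big)+\Omega^{1/2}\omega^2 .$$
Also $\mathbb P(R_{x,x+\ell}>1\mid\mathcal F_x)\le\omega^2$. Hence
$$\mathbb P(A_x\mid\mathcal F_x)\ge c\,\omega .\tag{13}$$

*Upper bound.* Let $f$ and $M_y$ be as in Lemma 3. Stopping the walk at its first visit to the neighbour nearer to $x$ shows that $M_y$ does not increase away from $x$. The equation for $\dot f_y$ gives
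$$M_y\le C\big(\|f_{y-1}\|+\|f_y\|+\|f_{y+1}\|+\delta_{xy}\big).$$

Let $[a,a+\ell]$ be a bottleneck to the left of $x$. Apply Lemma 5(b) to $f$ set to zero beyond $r$. Its source is supported on $\{r,r+1\}$ and bounded by $CM_{a+\ell}$. This gives $\omega z_aM_a^2\le Cz_rM_{a+\ell}^2$. Fix $\varepsilon$ so that $M_a\le M_{a+\ell}/2$. The same argument applies on the right of $x$. So each bottleneck reduces $M$ by at least a factor 2.

For $f$ itself, the right side of Lemma 5(b) is at most $Cz_x(M_x+1)$. Write $f$ near $x$ as $f_b$ plus a sum of gradients, and use Cauchy–Schwarz. For any $b\ge x$ we obtain
$$M_x\le C\Big(\sum_{y=x}^b\frac{z_x}{z_y}+\frac{z_x}{\omega z_b}\Big).$$
The choices $b=x$ and $b=x+\ell$ give $M_x\le C\Gamma_x$, where
$$\Gamma_x=\min\Big(\frac1\omega,\ \sum_{y=x}^{x+\ell}R_{xy}+\frac{R_{x,x+\ell}}{\omega}\Big).$$
By Lemmas 7 and 8, $\mathbb E[\Gamma_x\mid\mathcal F_x]\le CL$. Hence $\mathbb E[\Gamma_x^2\mid\mathcal F_x]\le CL/\omega$.

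Let $d$ be a large multiple of $L^2/\omega$. Call $x$ *regular* if, within distance $d$ on each side, at least $10L$ events $A_y$ occur on non-overlapping intervals. By (13) and the Chernoff bound, regularity fails with probability at most $\omega^6$ given $\mathcal F_{x-d}$.

By Lemma 3, the sites beyond distance $\omega^{-3}$ contribute at most 1 to $\sum M_y$. So at a regular site, $\sum_yM_y\le Cd\,\Gamma_x$. Equation (8) now gives
$$\|\rho_x\|^2\le C\Phi_x,\qquad\Phi_x=L^4\Gamma_x^2+\omega^{-6}\,\mathbf 1\{x\text{ not regular}\}.$$

The variables $\Phi_x$ are bounded and $\mathcal F_{x+d}$-measurable, and $\mathbb E[\Phi_x\mid\mathcal F_{x-d}]\le CL^5/\omega$. Their deviations from these conditional means are uncorrelated at distances above $2d$. Chebyshev's inequality gives the upper bound in (12) for large $W$. The $O(d)$ sites near the ends of $I$ are covered by (8).

*Lower bound.* Let $n=\lfloor\eta'/(\omega L)\rfloor$, where $\eta'\ll\eta$ are small constants. Suppose that $[a-\ell,a]$ and $[b,b+\ell]$ are bottlenecks, that $n\le b-a\le2n$, and that
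$$\sum_{a\le x\le y\le b}R_{xy}\le\frac\eta\omega,\qquad\sum_{a\le x\le b}R_{xb}\le C .\tag{14}$$

We construct a test function for (7). Run the walk from $(y,t)$ until it hits $a-\ell$, $b$ or $b+\ell$, and let $t_*$ be the time it spends in $[a,b)$. Let $f_y(t)$ be the mean of $e^{-i\omega t_*}\mathbf 1\{\text{it stops at }b\}$. Set $f=0$ outside $(a-\ell,b+\ell)$.

Then $(i\omega-\mathcal L)f$ vanishes on $[a,b)$ and equals $i\omega f$ in the interiors of the bottlenecks. It is also $O(\omega)$ at the three stopping sites, by Lemma 5(c):

- The quantities $f_{a-\ell+1}$, $f_{b+\ell-1}$ and $1-f_{b+1}$ are $O(\omega)$, since each is bounded by the probability of crossing a bottleneck.
- With $r$ in the left bottleneck, $|1-f_{b-1}|\le C\omega\sum_{x=a}^bz_x/z_b+Cz_r/z_b\le C\omega$.

From any point of $[a,b)$, the mean of $t_*$ is at most $C\eta/\omega$, by Lemma 5(c) and (14). The same bound holds for the mean number of jumps from $a$ to $a-1$. Each such jump leads to $r$ before returning to $a$ with probability at most $C\omega$. Hence $|1-f|\le C\eta\le1/2$ on $[a,b)$.

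Since $n\gg\ell$, the right side of (7) has modulus at least $c\omega n$. The left side involves $O(\ell)$ sites, each with a factor $O(\omega)$. By Cauchy–Schwarz,
$$\sum_{x=a-\ell}^{b+\ell}\|\rho_x\|^2\ge c\,n^2/\ell .\tag{15}$$

It remains to find this configuration in a stretch of $4n$ sites. Tile the first $n$ sites by intervals of length $\ell$. Let $a$ be the right end of the first tile on which $A$ occurs. By (13), such a tile exists with conditional probability at least $c\omega n/\ell\asymp L^{-2}$.

Condition on $\mathcal F_a$, and consider the candidates $b=a+n,\ a+n+\ell,\dots$ up to $a+2n$. For each of them, (14) is $\mathcal F_b$-measurable and has probability at least $1/2$. Indeed, in the first sum the terms with $y-x\le\ell$ have total mean at most $Cn\ell\le C\eta'/\omega$. By Lemma 8 and subadditivity of the square root, the rest of that sum has half-moment at most $Cn\omega^2$. The second sum has half-moment at most $C$.

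Let $\Pi$ be the probability that some candidate satisfies both (14) and $A_b$. Decomposing according to the first such candidate gives
$$\Pi\ge c\,\omega\,(n/\ell)\,(\tfrac12-\Pi),$$
so $\Pi\ge cL^{-2}$.

Each stretch therefore satisfies (15) with conditional probability at least $cL^{-4}$. For large $W$, comparison with a binomial variable bounds the average in (12) from below by $cL^{-4}n/\ell\asymp1/(\omega L^6)$, with probability as close to 1 as required. ∎

We now pass to the ring, where the velocity and the forces on the ends of any segment depend on the whole sample. We handle this dependence by treating all boundary data at once.

Replacing weights by comparable ones divides the tolerance by a constant. This happens a fixed number of times below, with constants independent of $K,\omega,W,m$. We therefore start from a sufficiently large $K$ and suppress it.

Divide a window $[1,m]$ into *cells* of length $W$. A *local solution* is a family $\psi_0,\dots,\psi_{m+1}$ that solves (1) on $[1,m]$ with $T=0$ and $h=E$. We require $\psi(t+P)=\psi(t)+2\pi$ and $c\le\dot\psi\le C$ almost everywhere. The phases in the window are *safe for $v$* if every local solution of velocity $v$ has good weights on all but a fraction $4\delta$ of the cells.

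**Lemma 10.** *For each $v$, the window is safe for $v$ with probability tending to 1 as $m\to\infty$.*

*Proof.* Let $\psi^F$ be the sliding state on $[1,m]$ with free ends, $h_1=F$, $h_x=E$ for $1<x<m$, and $h_m$ given by Lemma 1. For fixed $F$, its weights have the law of the end-driven chain, by (10).

Put $\Theta(F)=\langle\psi_1^F-\psi_m^F\rangle$. Increasing $F$ by $2\pi$ adds $2\pi(m-x)$ to $\psi^F_x$. This leaves the weights unchanged and increases $\Theta$ by $2\pi(m-1)$.

*Step 1: approximation.* Given a local solution $\psi$, take any $F$ with $|\Theta(F)-\langle\psi_1-\psi_m\rangle|\le1$. The lags between $\psi$ and $\psi^F$ at sites 1 and $m$ then differ by at most $C$.

By (5) and its equality case, $\lambda^-$ first rises and then falls, while $\lambda^+$ first falls and then rises. So both have total variation at most $C$. Using (5) again gives $\sum_x(\lambda_x^+-\lambda_x^-)\le C$.

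On all but $CW$ cells, a time translation therefore gives $|\psi-\psi^F|\le C/W$ on the cell and its two neighbouring sites. By (1) and Lemma 4, the weights on those cells are comparable.

Let $\mathcal B$ be the event that more than a fraction $3\delta$ of the cells are not good. If $m$ is large and $\psi$ violates safety, then $\psi^F\in\mathcal B$ for all $F$ as above. Consequently
$$\mathbb P(\text{not safe})\le\mathbb E\int_0^{2\pi}\mathbf 1_{\mathcal B}(\psi^F)\,|\Theta'(F)|\,dF .\tag{16}$$

*Step 2: the derivative.* Write $\partial_F\psi^F=uf$. By (6), $-u\mathcal Lf=\delta_1-(z_1/z_m)\delta_m$. Let
$$X=\max_{t,t'}|f_1(t)-f_m(t')|,\qquad\Lambda=\sum_yz_1/z_y .$$
Lemma 5(a) gives $\mathcal E(f)\le Cz_1X$. Bounding $\dot f_1$ and $\dot f_m$ by the equation, we find
$$X\le C\sum_y\|f_{y+1}-f_y\|+C\Lambda\le C\sqrt{\Lambda X}+C\Lambda .$$
So $|\Theta'|\le vX\le C\Lambda$. The right side of (16) is thus at most $C\sum_{y<m}\mathbb E[\mathbf 1_{\mathcal B}\,z_1/z_y]$, computed in the end-driven chain.

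*Step 3: large deviations.* Fix $y$ and discard the cells containing $1$, $y$ or $m$. On $\mathcal B$, one side of $y$ has at least $1.4\,\delta m/W$ cells that are not good.

For the right side, replace $z_1/z_y$ by $R_{1y}$ and condition on $\mathcal F_y$. Lemma 9 and the Chernoff bound give a contribution of at most $Ce^{-c\delta m/W}$.

For the left side, use Lemma 6 to pass to the end-driven chain of length $y$. By Lemma 7, the factor $z_1/z_y$ turns its law into the mirror image. Goodness is invariant under reflection, so the same bound holds.

Hence $\mathbb P(\text{not safe})\le Cme^{-c\delta m/W}$. ∎

*Proof of the Theorem.* Take $\delta=\omega^6$ and $W$ from Lemma 9. Fix $m$ so that the last bound is below $\delta/2$.

Local solutions form a compact set, modulo time translations and the addition of $2\pi(k+k'x)$ with integers $k,k'$. Their weights vary continuously on it. So phases that are safe for $v$ are safe, with half the tolerance, for all sufficiently close velocities.

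Each $v$ therefore has a neighbourhood such that, with probability at least $1-\delta$, the window is safe for all velocities in it. Finitely many of these neighbourhoods cover $[v_1,E+V]$.

Divide the ring into windows, whose phases are independent. Apply the law of large numbers to each of the finitely many neighbourhoods. With probability tending to 1, all but a fraction $2\delta$ of the windows are safe for the actual velocity of the ring.

The sliding state of the ring is a local solution in every window. So all but a fraction $7\delta$ of the sites lie in cells where the cut walk obeys (12). By (8), the remaining sites add at most $C\delta\omega^{-6}=C$ to $N^{-1}\sum\|\rho_x\|^2$. This proves (3). ∎

## 7. Conclusion

The classical one-dimensional CDW has flicker noise at every field above threshold. In long samples at low enough temperature, the noise extends over arbitrarily many decades, with exponent $\gamma=1$ up to logarithms. The exponent comes from the tilt identity (11), which fixes the density of bottlenecks. It requires neither thermal activation nor closeness to the depinning transition.

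The result has three limitations:

- The powers of the logarithm in (3) are not optimized.
- We have not estimated $\omega_0$, so we do not claim that the range fitted in Ref. [8] is already asymptotic. The theorem does exclude $\gamma=1.2$ as the asymptotic exponent of the low-temperature limit.
- The limit $T\to0$ is taken before $N\to\infty$. At fixed $T>0$, nonlinear effects should end the $1/f$ range at some low frequency, whose dependence on $T$ remains open.
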